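\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pref}{\mathrm{Pref}}

\begin{document}

\title{An automatic monoid with no prefix-closed automatic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely presented automatic monoid which has no automatic structure, over any finite generating set, whose language of representatives is closed under prefixes. This answers a question of Otto, Sattler-Klein and Madlener from 1998, recorded as the second half of Problem~91 in the RTA list of open problems. The monoid is not prefix-automatic in the sense of Silva and Steinberg. From the same example we obtain a finitely generated automatic monoid with no prefix-closed regular cross-section at all. Neither phenomenon can occur for groups.
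\end{abstract}

\maketitle

\section{Introduction}

An automatic structure for a group or monoid consists of a regular language of representatives, together with finite automata that recognise right multiplication by the generators. Such a structure solves the word problem in quadratic time. The theory was developed for groups in \cite{ECHLPT}, and carried over to monoids and semigroups in \cite{CRRT, OSKM}. Complete rewriting systems provide a second way of computing with normal forms. The normal forms of a rewriting system have a feature which is not part of the definition of an automatic structure: every prefix of an irreducible word is irreducible. In order to compare the two theories one therefore needs to know whether automatic structures can be made closed under prefixes.

For groups there are positive results. Every automatic group has a prefix-closed automatic structure, provided that representatives are not required to be unique \cite[Section~2.5]{ECHLPT}. Also, by a result of Gilman \cite{Gilman}, a group with a regular cross-section has a prefix-closed one over a suitable generating set. For monoids, conditions on prefixes appear as hypotheses in several basic theorems. Otto \cite{Otto} related automatic structures with a prefix-closed cross-section to synchronously regular prefix-rewriting systems, a connection which later led to the study of autostackable groups \cite{BHH}. Silva and Steinberg \cite{SS} gave a geometric characterisation of automaticity for monoids, using a variant of the definition now called \emph{prefix-automaticity}.

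Otto, Sattler-Klein and Madlener \cite{OSKM} showed that a finitely presented automatic monoid need not have a finite complete rewriting system. The following question arose from their paper, and forms the second half of Problem~91 of \cite{RTA}: does every automatic monoid have an automatic structure whose set of representatives is a prefix-closed cross-section? A weaker question, left open by \cite{SS}, is whether every automatic monoid is prefix-automatic. The closest earlier negative result known to us is due to Cain and Maltcev \cite{CM}, who found a monoid that has a regular cross-section but no prefix-closed one. Their work left the case of automatic monoids undecided. The purpose of this article is to answer both questions in the negative.

\begin{thm}\label{thm_main}
Let $Y=\{h,h_a,h_b,h_t\}$ and $A=\{a,b,c,d,e,f,p,r,s,t,0\}\cup Y$. Call a word of length two over $A$ \emph{admissible} if it lies in one of the sets
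\begin{gather*}
\{r\}\{r,p\},\qquad \{p,a,b,e\}\{a,b,s,t\},\qquad \{t,f,c\}(\{c\}\cup Y),\\
\{d,h,h_a,h_b\}\{d,e\},\qquad \{d,h_t\}\{d,f\}.
\end{gather*}
Let $M$ be the monoid with generators $A$ and the finitely many relations
\begin{align}
& cy=yd\quad (y\in Y), \tag{K}\\
& hea=h_ae,\quad heb=h_be,\quad het=h_tf, \tag{E}\\
& th_a=atch,\quad tch_b=bth,\quad th_be=bthe,\quad tch_t=th_t, \tag{T}\\
& as=bs=s,\quad rpthe=p, \tag{S}\\
& xy=0\quad (x,y\in A,\ xy \text{ not admissible}). \tag{Z}
\end{align}
\begin{enumerate}[{\normalfont (i)}]
\item The monoid $M$ has an automatic structure with unique representatives.
\item The monoid $M$ is not prefix-automatic over any finite generating set. In particular, no automatic structure for $M$ has a prefix-closed language of representatives.
\end{enumerate}
\end{thm}

Part (i) is proved by writing down the multiplication of normal forms, and part (ii) by pumping. We add some comments on the result.

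\medskip

\noindent $\bullet$ The presentation adapts a device of Gray, Malheiro and Pride \cite{GMP}. Their monoid has a letter $h$ which slides across words and whose square is zero. Each relation of an infinite family is obtained by sliding $h$ across a long word, applying a short relation, and sliding it back. They used these round trips to obstruct finite derivation type. Here the letters of $Y$ make the same round trips across a counter $c^m$. This lets finitely many relations update the counter, while the fact that a product of two such letters is zero prevents them from supplying alternative representatives that would avoid the obstruction.

\medskip

\noindent $\bullet$ Part (ii) does not assume that representatives are unique. Nor does its proof use that the automata read their two tapes synchronously, so $M$ has no prefix-closed asynchronous automatic structure either.

\medskip

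\noindent $\bullet$ By enlarging $M$ we obtain an automatic monoid with no prefix-closed regular cross-section, automatic or otherwise (Theorem~\ref{thm_markov}). This second monoid is finitely generated, but we do not claim that it is finitely presented.

\medskip

\noindent $\bullet$ The first half of Problem~91 asks whether every automatic \emph{group} has a finite complete rewriting system. Our examples depend on the failure of cancellation and have no bearing on that question.

\medskip

\noindent Section~\ref{sec_prelims} collects the definitions and the facts about automata that are needed. Theorem~\ref{thm_main} is proved in Section~\ref{sec_proof}. Section~\ref{sec_apps} contains the applications to cross-sections and to rewriting systems.

\section{Preliminaries}\label{sec_prelims}

\subsection*{Rational relations and automatic structures}

All alphabets are finite. We write $1$ for the empty word, and $|w|_x$ for the number of occurrences of a letter $x$ in a word $w$.

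A relation $R\subseteq B^*\times B^*$ is \emph{rational} if it is a rational subset of the monoid $B^*\times B^*$. Rational relations are closed under composition and inversion, and the image of a regular language under a rational relation is regular \cite[Chapter~III]{Berstel}. The relation $R$ is \emph{synchronous} if one obtains a regular language by padding the shorter word of each pair on the right and reading the two words in parallel. Synchronous relations are rational, and are closed under finite unions and intersections. We say that $R$ has \emph{bounded length difference} if $\bigl||u|-|v|\bigr|$ is bounded for $(u,v)\in R$.

\begin{lem}[\cite{FS}]\label{lem_FS}
Let $R$ be a rational relation of bounded length difference, and let $U$ and $V$ be regular languages. Then the product $R\cdot(U\times V)$ is synchronous. In particular $R$ and $U\times V$ are synchronous.
\end{lem}

Let $S$ be a monoid, and let $B$ be an alphabet equipped with a surjective homomorphism $B^*\to S$. Let $L\subseteq B^*$ be a regular language which maps onto $S$. For $w\in B^*$ put
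\[
L_w=\{(u,v)\in L\times L : uw \text{ and } v \text{ represent the same element of } S\}.
\]
The pair $(B,L)$ is an \emph{automatic structure} if $L_w$ is synchronous for each $w\in B\cup\{1\}$. By composition, $L_w$ is then rational for every $w\in B^*$. If $L$ maps bijectively onto $S$ then $L$ is a \emph{cross-section}.

\subsection*{Prefixes and loops}

Let $\Pref(L)$ be the set of prefixes of words in $L$. The language $L$ is \emph{prefix-closed} if $L=\Pref(L)$. An automatic structure $(B,L)$ is \emph{prefix-automatic} if the relation
\begin{equation}\label{eq_pref}
\{(u,v)\in L\times\Pref(L) : u \text{ and } v \text{ represent the same element of } S\}
\end{equation}
is synchronous. When $L$ is prefix-closed this relation is $L_1$. Hence every automatic structure with a prefix-closed language is prefix-automatic.

Suppose that a deterministic finite automaton for a language $K$ has been fixed, and let $w_1vw_2\in K$. We call the displayed factor $v$ a \emph{loop} if the automaton is in the same state after reading $w_1$ as after reading $w_1v$. In that case $w_1v^kw_2\in K$ for all $k\geq0$. Disjoint loops can be pumped independently.

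\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

Throughout this section $M$ is the monoid of Theorem~\ref{thm_main}. By (Z), the letter $0$ represents a zero element. Put
\[
X=\{a,b\},\qquad \tau_m=tc^mhe\quad(m\geq0).
\]
Let $X^*$ act on the non-negative integers on the right by
\[
m\cdot a=m+1,\qquad m\cdot b=\max(m-1,0).
\]
We think of $\tau_m$ as a counter holding the value $m$. The first lemma says that letters of $X$ update the counter as they cross it, and that $t$ and $s$ reset it.

\begin{lem}\label{lem_trips}
The following hold in $M$ for all $m\geq0$ and $u\in X^*$:
\begin{gather}
tc^mh_a=atc^{m+1}h,\qquad tc^{m+1}h_b=btc^mh,\qquad tc^mh_t=th_t, \label{eq_trips}\\
\tau_mu=u\tau_{m\cdot u},\qquad u\tau_mt=\tau_0ut,\qquad u\tau_ms=\tau_0s. \label{eq_counter}
\end{gather}
\end{lem}

\begin{proof}
Slide the letter of $Y$ to the left using (K), apply (T), and slide it back:
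\begin{align*}
tc^mh_a&=th_ad^m=atchd^m=atc^{m+1}h,\\
tc^{m+1}h_b&=tch_bd^m=bthd^m=btc^mh,\\
tc^{m+1}h_t&=tch_td^m=th_td^m=tc^mh_t.
\end{align*}
This proves \eqref{eq_trips}. Together with (E) and $th_be=bthe$, it gives $\tau_mx=x\tau_{m\cdot x}$ for $x\in X$, and $\tau_mt=th_tf=\tau_0t$. Hence $\tau_mu=u\tau_{m\cdot u}$, and
\[
u\tau_mt=u\tau_{0\cdot u}t=\tau_0ut.
\]
Finally $\tau_ms=\tau_mb^ms=b^m\tau_0s=\tau_0b^ms=\tau_0s$, and so $u\tau_ms=u\tau_{0\cdot u}s=\tau_0us=\tau_0s$.
\end{proof}

Define regular languages over $A$ by
\begin{align*}
\cD&=\{1\}\cup d^*f, & \cH&=\{1\}\cup d^*e\cup\cD c^*he,\\
\cP&=\cH\tau_0^*\cup p\tau_0^*\cup r^+p, & \cT&=c^*\{1,h,he\}\cup\{h_b,h_t\},
\end{align*}
and
\[
\cN=\cP X^*t\,\cT\ \cup\ \cP s\ \cup\ \cH X^*\ \cup\ \cD c^*(\{1\}\cup Y)\ \cup\ d^*\ \cup\ r^*\ \cup\ \{0\}.
\]
A word of $\cP X^*t\,\cT$ has only one factorisation of that shape, because the displayed $t$ is its last $t$ and no word of $\cP$ ends in a letter of $X$. For $P\in\cP$ define $P'\in\cP$ as follows: $P'=r^np$ if $P=r^{n+1}p$ with $n\geq 0$, and $P'$ is the word $P\tau_0$ otherwise. By (S), the words $P\tau_0$ and $P'$ are always equal in $M$.

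The next result establishes Theorem~\ref{thm_main}(i).

\begin{prop}\label{prop_nf}
The language $\cN$ is a cross-section for $M$, and $(A,\cN)$ is an automatic structure.
\end{prop}

\begin{figure}
\[
\begin{array}{|r|l|c|l|}
\hline
 & w & x & w*x\\ \hline\hline
1 & r^m & p & r^{m+1}p\tau_0\\
2 & Pu\tau_m & a \text{ or } b & Pux\tau_{m\cdot x}\\
3 & Pu\tau_m & t & P'ut\\
4 & Pu\tau_m & s & P's\\
5 & Hu & s & Hs\\
6 & Putc^m & h_t & Puth_t\\
7 & Putc^m & h_a & Puatc^{m+1}h\\
8 & Putc^{m+1} & h_b & Pubtc^mh\\
9 & Putc^mh & d & Putc^{m+1}h\\
10 & Puth_b & d & Pubth\\
11 & Puth_b & e & Pubthe\\
12 & Puth_t & d & Puth_t\\
13 & Puth_t & f & P'ut\\
14 & Dc^my & d & Dc^{m+1}y\\
15 & Dc^mh_a & e & Dc^mhea\\
16 & Dc^mh_b & e & Dc^mheb\\
17 & Dc^mh_t & f & Dc^mhet\\
\hline
\end{array}
\]
\caption{Multiplication of normal forms. Here $P\in\cP$, $H\in\cH$, $D\in\cD$, $u\in X^*$, $y\in Y$ and $m\geq0$.}
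\label{fig_table}
\end{figure}

\begin{proof}
For $w\in\cN$ and $x\in A$ define $w*x$ as follows. If $w$ is non-empty and its last letter followed by $x$ is not admissible, put $w*x=0$. If the pair $(w,x)$ is listed in Figure~\ref{fig_table}, take the value given there. In all other cases put $w*x=wx$. Going through the possible last letters of $w$ shows that $wx\in\cN$ in these other cases. So we have a right action of $A^*$ on $\cN$.

By Lemma~\ref{lem_trips} and the defining relations, $w*x$ is equal to $wx$ in $M$. For instance, row~13 holds because $uth_tf=u\tau_0t=\tau_0ut$. Thus every word $v$ is equal in $M$ to $1*v\in\cN$.

Next we check that the two sides of each defining relation act in the same way on every $w\in\cN$. If $w*x\neq0$, then any letter that may admissibly follow the last letter of $w*x$ may also follow $x$. This deals with (Z). In each of the other relations, the first letters of the two sides may follow exactly the same letters. So both sides send $w$ to $0$, except in the following cases.

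For (K) and (E), the word $w$ has the form $Dc^m$ or $Putc^m$. If $w=Dc^m$, both sides of $cy=yd$ give $Dc^{m+1}y$, and (E) holds by rows 15--17. If $w=Putc^m$, both sides of $cy=yd$ give
\[
Putc^{m+1}h,\qquad Puatc^{m+2}h,\qquad Pubtc^mh,\qquad Puth_t
\]
for $y=h,h_a,h_b,h_t$ respectively. Both sides of the three relations (E) give $Pua\tau_{m+1}$, $Pub\tau_{m\cdot b}$ and $P'ut$ respectively.

For (T) and $as=bs=s$, the word $w$ has the form $Hu$ or $Pu\tau_m$. Put $P_0=H$ in the first case and $P_0=P'$ in the second. For $x\in X$ we have
\[
w*t=P_0ut,\qquad w*xt=P_0uxt,\qquad w*s=w*xs=P_0s.
\]
The four relations (T) now follow from rows 7, 8, 11 and 6.

For $rpthe=p$, the word $w$ is $r^m$, and both sides give $r^{m+1}p\tau_0$.

It follows that $1*v$ depends only on the element of $M$ represented by $v$. To see that $\cN$ is a cross-section it remains to show that $1*w=w$ for $w\in\cN$. This is immediate when $w\notin\cP X^*t\,\cT\cup\cP s$, since each letter is simply appended. The same is true of the final factor from $\cT$. So it is enough to show that $1*Put=Put$ and $1*Ps=Ps$. This is clear for $P\in\cH$. Otherwise $1*P=P_1\tau_0$ for some $P_1\in\cP$ with $P_1'=P$: this holds by row~1 if $P\in r^*p$, and by induction on length if $P$ ends in $\tau_0$. Rows 2--4 then give the result.

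Finally, $\cN_1$ is the diagonal of $\cN$. For $x\in A$, the relation $\cN_x$ is the union of the pairs $(w,wx)$ in $\cN\times\cN$, a set $U\times\{0\}$ with $U$ regular, and the relations given by the rows for $x$ in Figure~\ref{fig_table}. The map $P\mapsto P'$ is rational of bounded length difference. Hence so is the relation given by any row other than 3--6. Each of rows 3--6 is the product of such a relation with a set $U\times V$, where $U$ and $V$ are regular. For example, row~3 is
\[
\{(Put,P'ut):P\in\cP,\ u\in X^*\}\cdot(c^*he\times\{1\}).
\]
By Lemma~\ref{lem_FS}, every $\cN_x$ is synchronous.
\end{proof}

For $i,m\geq0$ and $u\in X^*$, let $[i,u,m]$ denote the element with normal form $r^{i+1}pu\tau_m$. We call $m$ its \emph{counter}. By Figure~\ref{fig_table},
\begin{equation}\label{eq_action}
[i,u,m]\,v=[i,uv,m\cdot v]\quad(v\in X^*),\qquad [i,u,m]\,t=r^iput,\qquad [i,u,m]\,s=r^ips.
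\end{equation}
For $w\in\cN$, the normal form $w*t$ is either $0$ or of the shape $Put$. So $w*\tau_0$ is either $0$ or ends in $\tau_0$. Consequently
\begin{equation}\label{eq_test}
[i,u,m]\in M\tau_0\quad\Longleftrightarrow\quad m=0.
\end{equation}

\subsection*{Outline of the proof of Theorem~\ref{thm_main}(ii)}

While the word $r^{i+1}pu\tau_m$ is being read, the letters of $u$ drive the counter to a value that no finite automaton can follow. The structure $(A,\cN)$ is automatic only because the final $t$ discards that value. One might hope to avoid this by resetting the counter frequently. However, each reset uses up a letter $r$ from the start of the word, and we show that in any automatic structure the representatives of the elements $[0,u,0]$ can therefore contain only boundedly many resets (Lemma~\ref{lem_bound}). This produces a family of prefixes whose counters are the difference of two independently pumped quantities (Lemma~\ref{lem_family}). By \eqref{eq_test}, a prefix-automatic structure would allow a finite automaton to compare these quantities, which is impossible.

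\subsection*{Invariants of non-zero words}

For $w\in A^*$ put
\[
\nu(w)=|w|_r-|w|_t-|w|_f.
\]
Let $\pi:A^*\to X^*$ be the homomorphism which sends $a$ and $h_a$ to $a$, sends $b$ and $h_b$ to $b$, and erases all other letters.

A derivation between words representing a non-zero element never uses (Z). All other relations preserve $\nu(w)$, $|w|_p$ and $|w|_s$, and those not involving $s$ also preserve $\pi(w)$. Moreover, every factor of length two in a non-zero word is admissible. So if $w\in A^*$ represents $[i,u,m]$, then
\begin{equation}\label{eq_shape}
\nu(w)=i,\qquad \pi(w)=u,\qquad w\in r^*p\,(A\setminus\{p,r,s,0\})^*.
\end{equation}
Suppose that $w'$ is a prefix of such a word $w$, and that the next letter of $w$ lies in $X$. Then $w'$ contains $p$ and $\nu(w')\geq i\geq0$. The normal form of $w'$ has the same two properties and can be followed by a letter of $X$, so it lies in $r^+pX^*tc^*he$. Thus \emph{any such prefix $w'$ again represents an element $[i',u',m']$}.

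\subsection*{Bounding the number of resets}

The next two lemmas will also be used in Section~\ref{sec_apps}, so we state them for the following data. Let $B$ be an alphabet, let $w\mapsto\hat w$ be a homomorphism $B^*\to A^*$, and let $K\subseteq B^*$ be a regular language such that
\begin{enumerate}[(C1)]
\item $\nu(\hat w)\geq0$ for all $w\in K$;
\item each element $[0,u,0]$ is represented by $\hat w$ for some $w\in K$.
\end{enumerate}
Fix a deterministic automaton for $K$, with $q$ states. Let $\ell\geq1$ bound the lengths of the images of the letters of $B$, and put
\[
C=3(q+1)\ell+1,\qquad \Lambda=(q+3)\ell.
\]

\begin{lem}\label{lem_bound}
Let $w\in K$, and suppose that $\hat w$ represents $[i,u,m]$.
\begin{enumerate}[{\normalfont (i)}]
\item The word $\hat w$ has at most $C$ occurrences of letters from $\{p,t,e,f\}\cup Y$.
\item Among any $C+1$ disjoint non-empty factors of $u=\pi(\hat w)$, at least one comes from a factor of $\hat w$ consisting entirely of letters of $X$.
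\item Every factor of $\hat w$ of length $\Lambda$ contains the non-empty image of a loop of $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $w=w_0w_1$, where $w_0$ is the shortest prefix whose image contains $p$. By \eqref{eq_shape} there is no $r$ in $\hat w_1$. Suppose that more than $q$ letters of $w_1$ have images containing $t$ or $f$. Two of them are read from the same state, so $w_1$ contains a loop $v$ with $\nu(\hat v)<0$. Pumping $v$ contradicts (C1). Hence $\hat w$ has at most $(q+1)\ell$ occurrences of $t$ and $f$ altogether.

By admissibility, each letter of $Y$ in $\hat w$ ends a factor in $\{t,f\}c^*Y$, and each $e$ ends a factor in $\{t,f\}c^*Yd^*e$. So there are at most $(q+1)\ell$ letters of $Y$, and at most $(q+1)\ell$ letters $e$. There is exactly one $p$.

(ii) The occurrences counted in (i) cut $\hat w$ into pieces. By admissibility each piece lies in $r^*$, $c^*$, $d^*$ or $X^*$. Each of the given factors of $u$ determines an interval of $\hat w$, running from the source of its first letter to the source of its last. These $C+1$ intervals are disjoint, so one of them avoids all the occurrences in (i). It lies in a single piece, which must belong to $X^*$.

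(iii) The factor contains the complete images of at least $q+1$ letters of $w$ whose images are non-empty. Two of these letters are read from the same state. Take the loop which begins with the first of them and ends just before the second.
\end{proof}

\subsection*{A family of prefixes}

\begin{lem}\label{lem_family}
There exist words $z_0,z_1,v_1,v_2\in B^*$ and $u_0\in X^*$, and integers $\alpha,\beta\geq1$ and $\alpha',\beta',i_0,m_0\geq0$, with the following property. For all $k,l\geq0$ the word
\[
z(k,l)=z_0v_1^kz_1v_2^l
\]
lies in $\Pref(K)$, and its image represents
\[
\bigl[\,i_0,\ u_0a^{\alpha k+\alpha'}b^{\beta l+\beta'},\ \max(m_0+\alpha k+\alpha'-\beta l-\beta',\,0)\,\bigr].
\]
\end{lem}

\begin{proof}
Let $u=(a^\Lambda b^\Lambda)^{C+1}$, and use (C2) to choose $w\in K$ such that $\hat w$ represents $[0,u,0]$. By Lemma~\ref{lem_bound}(ii), the word $\hat w$ has a factor $a^\Lambda b^\Lambda$. Applying Lemma~\ref{lem_bound}(iii) to each half of this factor gives $w=z_0v_1z_1v_2z_2$, where $v_1$ and $v_2$ are loops and
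\[
\hat v_1=a^\alpha,\qquad \hat z_1=a^{\alpha'}b^{\beta'},\qquad \hat v_2=b^\beta
\]
with $\alpha,\beta\geq1$. Then $z(k,l)z_2\in K$ for all $k$ and $l$. The prefix $\hat z_0$ is followed in $\hat w$ by the letter $a$, so it represents some element $[i_0,u_0,m_0]$. Now apply \eqref{eq_action}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm_main}(ii). Suppose that $(B,L)$ is a prefix-automatic structure for $M$. For each letter of $B$ choose a word over $A$ representing the same element, and let $w\mapsto\hat w$ be the resulting homomorphism. Choose words $\sigma,\theta\in B^*$ representing $s$ and $\tau_0$.

Let $K$ be the set of $w\in L$ such that $\hat ws=ps$ in $M$. This is the inverse image, under the rational relation $L_\sigma$, of any one word of $L$ representing $ps$. So $K$ is regular. Since $ps\neq0$, we have $\nu(\hat w)=0$ for all $w\in K$, which gives (C1). Condition (C2) holds by \eqref{eq_action}. Let $z(k,l)$ be as in Lemma~\ref{lem_family}.

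The words of $L$ representing elements of $M\tau_0$ form the image of $L$ under $L_\theta$, which is regular. Applying the rational relation \eqref{eq_pref}, we see that the set $Z$ of words in $\Pref(L)$ representing elements of $M\tau_0$ is regular too. By \eqref{eq_test},
\begin{equation}\label{eq_compare}
z(k,l)\in Z\quad\Longleftrightarrow\quad \beta l+\beta'\geq m_0+\alpha k+\alpha'.
\end{equation}
A deterministic automaton for $Z$ is in one and the same state after reading $z_0v_1^k$ for infinitely many $k$. Take one such $k$, and choose $l$ with $z(k,l)\in Z$. For this fixed $l$ we then have $z(k,l)\in Z$ for infinitely many $k$, contradicting \eqref{eq_compare}. Hence $M$ is not prefix-automatic, and Theorem~\ref{thm_main} is proved.

\section{Applications}\label{sec_apps}

We now use the monoid $M$ to answer related questions in which the prefix-closed language is not required to be part of an automatic structure.

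\subsection*{Markov monoids}

Following \cite{CM}, a monoid is \emph{Markov} if it has a prefix-closed regular cross-section over some finite generating set. By Gilman's theorem \cite{Gilman}, every automatic group is Markov. The corresponding statement for monoids is false.

\begin{thm}\label{thm_markov}
There is a finitely generated automatic monoid $N$ which is not Markov.
\end{thm}

\begin{proof}
Let $Q\subseteq M$ be the set of elements with normal forms in the regular language
\[
\cN_Q=r^*\ \cup\ r^+pX^*t\,\cT\ \cup\ r^*ps.
\]
Thus $Q$ consists of the powers of $r$, together with the non-zero elements that involve $p$ and satisfy $\nu\geq0$. Every prefix of a word over $A$ representing an element of $Q$ again represents an element of $Q$, because no $r$ can occur after $p$. So $M\setminus Q$ is a right ideal.

Let $gQ=\{gx:x\in Q\}$ be a disjoint copy of $Q$, and put $N=M\cup gQ$. Extend the multiplication of $M$ by keeping $1$ as the identity and setting
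\[
n\cdot gx=0\quad(n\in N\setminus\{1\}),\qquad
gx\cdot y=\begin{cases} g(xy)&\text{if } xy\in Q\\ 0&\text{otherwise}\end{cases}\quad(y\in M).
\]
This is associative, because $M\setminus Q$ is a right ideal and no non-empty word over $A$ represents $1$. The monoid $N$ is generated by $A$ and $g=g1$, and has the regular cross-section $\cN\cup g\cN_Q$. Multiplication by $x\in A$ is the union of $\cN_x$, the pairs $(gv,gw)$ with $(v,w)\in\cN_x\cap(\cN_Q\times\cN_Q)$, and a set $U\times\{0\}$ with $U$ regular. Multiplication by $g$ sends $1$ to $g$ and everything else to $0$. So $N$ is automatic.

Suppose that $K_0\subseteq B^*$ is a prefix-closed regular cross-section for $N$. Lift each letter of $B$ to a word over $A\cup\{g\}$, and let $\hat w$ be the lift of $w$ with all letters $g$ deleted. A word containing $g$ is non-zero in $N$ exactly when it consists of $g$ followed by a word over $A$ representing an element of $Q$. Let $K$ be the set of words in $K_0$ that represent elements of $gQ$. Apart from at most one word representing $0$, these are the words of $K_0$ whose lifts contain $g$. Hence $K$ is regular. The map $w\mapsto\hat w$ induces a bijection from $K$ to $Q$, so (C1) and (C2) hold.

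Take the words $z(k,l)$ of Lemma~\ref{lem_family}. They lie in $K_0$ because $K_0$ is prefix-closed. Their lifts begin with $g$ and their images represent elements of $Q$, so they lie in $K$. Fix $k$ and $l$ such that $n=\alpha k+\alpha'$ and $n'=\beta l+\beta'$ satisfy
\[
n>n'\geq(C+1)\Lambda.
\]
Put $u=u_0a^nb^{n'}$, and let $w\in K$ be the word whose image represents $[i_0,u,0]$. Applying Lemma~\ref{lem_bound}(ii) and (iii) to the suffix $b^{n'}$ of $u$, we obtain $w=w_1vw_2$, where $v$ is a loop, $\hat v=b^\gamma$ with $\gamma\geq1$, and $\pi(\hat w_2)\in b^*$. For $j\geq0$ put
\[
w(j)=w_1v^{1+\beta j}w_2\in K.
\]

We claim that the image of $w(j)$ represents $[i_0,ub^{\beta\gamma j},0]$. The word $\hat w_1\hat v$ represents some $[i',u',m']$. The extra letters $b$ lengthen $u'$ and do not increase $m'$. If $\hat w_2\in b^*$, the claim follows from \eqref{eq_action}. Otherwise $\hat w_2$ begins with a word of $b^*t$, and this $t$ discards the counter. By Figure~\ref{fig_table}, the remaining letters then have the same effect as before, since they only append letters to the factor in $X^*$ and never inspect it. This proves the claim.

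For large $j$, the image of $z(k,l+\gamma j)$ also represents $[i_0,ub^{\beta\gamma j},0]$. So $w(j)$ and $z(k,l+\gamma j)$ are the same word. For $z\in B^*$, let $\lambda(z)$ be the length of the longest suffix of $\hat z$ lying in $X^*$. We have $\lambda(w)<n+n'$, since otherwise $\hat w$ would end in $a^nb^{n'}$ and would have counter at least $n-n'>0$. Therefore
\[
\lambda(w(j))\leq\lambda(w)+\beta\gamma j<n+n'+\beta\gamma j\leq\lambda\bigl(z(k,l+\gamma j)\bigr),
\]
which is a contradiction.
\end{proof}

\subsection*{Infinite rewriting systems}

Since automatic monoids need not have finite complete rewriting systems \cite{OSKM}, one may ask for infinite systems that can still be described by finite automata. Recall that in a \emph{prefix-rewriting system} rules are applied only at the beginning of a word. A string-rewriting or prefix-rewriting system over $B$ is \emph{complete} for a monoid if it is terminating, its rules hold in the monoid, and its irreducible words form a cross-section. It is \emph{left-regular} if its left-hand sides form a regular language. Finite systems and synchronously regular systems are left-regular.

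\begin{cor}
The automatic monoid $N$ has no left-regular complete string-rewriting system, and no left-regular complete prefix-rewriting system, over any finite generating set.
\end{cor}

\begin{proof}
If $U$ is the set of left-hand sides, the irreducible words form the complement of $B^*UB^*$ in the first case, and of $UB^*$ in the second. Either language would be a prefix-closed regular cross-section, contrary to Theorem~\ref{thm_markov}.
\end{proof}

\end{document}
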